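\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{noname}{}[section]
\newcommand{\sm}{\setminus}
\newcommand{\TT}{\mathcal{T}}

\title{\bf\Large Detecting an induced subdivision of $K_4$ in almost quadratic time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic algorithm that finds an induced subdivision of $K_4$ in an $n$-vertex graph, or reports that there is none, in time $O(n^2\log^3 n)$. The best previous bound was $O(n^9)$. As a function of $n$, the new bound is optimal up to the logarithmic factor.
\end{abstract}

\section{Introduction}

Graphs are finite and simple. One graph \emph{contains} another if it has an induced copy of it, and is \emph{free} of it otherwise. An \emph{ISK4} is an induced subgraph that is a subdivision of $K_4$ (possibly $K_4$ itself), and its four vertices of degree three are its \emph{corners}. A \emph{hole} is an induced cycle of length at least four. A hole together with a vertex that has exactly three neighbors in it is an ISK4, called a \emph{twin wheel} when these neighbors are consecutive.

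L\'ev\^eque, Maffray and Trotignon \cite{LMT12} proved a decomposition theorem for ISK4-free graphs and recognized, in time $O(n^2m)$, those that are also wheel-free. The structure and coloring of other subclasses are still being investigated \cite{CL26,LSW26}. The complexity of recognizing the whole class was left open in \cite{LLMT09,CST13} and was settled by Le \cite{Le19}, who gave an $O(n^9)$ algorithm and suggested that $O(n^7)$ might be attainable. We know of no later improvement. For comparison, induced subdivisions of $K_{2,3}$ and of the net can be detected in polynomial time \cite{CS10,CST13} (see \cite{LLT20} for a faster algorithm for $K_{2,3}$), while the problem is NP-complete for $K_5$ \cite{LLMT09} and even for some subcubic graph \cite{ABPT25}. Our main result is the following.

\begin{noname}\label{main}
The following problem has a deterministic algorithm.
\begin{itemize}[nosep]
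\item \emph{\bf Input}: A graph $G$ with $n$ vertices.
\item \emph{\bf Output}: An ISK4 of $G$, or the answer that none exists.
\item \emph{\bf Running time}: $O(n^2\log^3 n)$.
\end{itemize}
\end{noname}

The exponent $2$ cannot be lowered. The graph $K_{p,p}$ is ISK4-free, but $K_{3,3}$ minus an edge is a subdivision of $K_4$. So for $p\ge 3$, deleting any one of the $p^2$ edges of $K_{p,p}$ creates an ISK4, and every algorithm, even a randomized one with bounded error, has to read $\Omega(n^2)$ entries of the adjacency matrix. The same holds for unsorted adjacency lists: for $p\ge4$, replacing two disjoint edges $ab,a'b'$ by $aa',bb'$, with $a,a'$ on the same side, changes four entries and creates an ISK4.

Our starting point is the method of \cite{Le19}. There one guesses a corner and its three neighbors, and repeatedly deletes the center of a smallest tree connecting these neighbors, after checking that this center is useless. We add three ingredients. An exchange argument reduces the number of guesses from $O(n^4)$ to $O(n\log n)$. For each guess, a bounded number of dynamic spanning forests predict the vertices to be deleted, in polylogarithmic amortized time each. Finally, all the predictions are checked together, in time $O(n\log n)$.

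\section{Preliminaries}\label{S:2}

We identify an induced subgraph with its vertex set, and write $N(X)$ and $N[X]$ for open and closed neighborhoods. Paths are not assumed to be induced, and $aPb$ is the subpath of $P$ between $a$ and $b$. Two sets \emph{touch} if they intersect or are joined by an edge.

Let $C$ be a hole and $R$ an induced path disjoint from $C$, possibly a single vertex. We say that $R$ \emph{completes} $C$ if there are exactly three edges between $R$ and $C$, their ends in $C$ are distinct, and each end of $R$ is incident with one of them. In that case $C\cup R$ is an ISK4.

We use the following known results.
\begin{enumerate}[(K1)]
\item\label{K:LMT} An ISK4-free graph that contains $K_{3,3}$ is complete bipartite, is complete tripartite, or has a clique cutset \cite[Lemma 3.3]{LMT12}.
\item\label{K:D} For every $H$ and $s$, the graphs that contain no $K_s$, no $K_{s,s}$ and no subdivision of $H$ form a class of bounded expansion \cite{D18}.
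\item\label{K:NO} For every class of bounded expansion and every fixed $p$, the graphs of the class can be colored in time $O(n)$ with $O(1)$ colors so that any $j\le p$ colors induce a graph of tree-depth at most $j$ \cite{NO08}.
\item\label{K:cover} For fixed $d$, given a $d$-degenerate graph, one can compute in time $O(n\log n)$ a family of $O(\log n)$ stable sets such that each stable set of size three is included in one of them \cite{LPSSZ20}.
\item\label{K:NI} Given a graph $A$ and an integer $f$, one can compute in linear time a spanning subgraph $B$ with at most $(f+1)|V(A)|$ edges such that $A\sm F$ and $B\sm F$ have the same components whenever $F\subseteq V(A)$ and $|F|\le f$ \cite{NI92}.
\item\label{K:HDT} Connectivity can be maintained under edge insertions and deletions in amortized time $O(\log^2 n)$ per operation. A minimum spanning forest can be maintained under edge deletions in total time $O(m\log^2 n)$ \cite{HLT01}.
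\end{enumerate}

A \emph{layout} of a graph, for constants $D$ and $\kappa$, is an orientation together with a proper coloring $\varphi$ with at most $\kappa$ colors such that:
\begin{itemize}[nosep]
\item each vertex has at most $D$ out-neighbors, and they have distinct colors;
\item every path that uses at most $D+1$ colors has at most $\kappa$ vertices.
\end{itemize}
Layouts are inherited by induced subgraphs. A graph with a layout is $2D$-degenerate, so it has $O(n)$ edges and $O(n)$ triangles. We fix $D$ and $\kappa$ as in the next statement.

\begin{noname}\label{layout}
There are constants $D,\kappa$ and an algorithm that, in time $O(n)$, either returns a layout of its input or fails. It does not fail on a graph that can be made $\{$ISK4$,K_{3,3}\}$-free by deleting at most one vertex.
\end{noname}

\begin{proof}
These graphs have bounded expansion, by \ref{K:D} and because adding one vertex preserves this property. Apply \ref{K:NO} with $p=2$, and let $D$ be the bound on the number of colors. The coloring is proper and any two colors induce a forest of stars. Orient each such star towards its center. Now apply \ref{K:NO} with $p=D+1$, and take the product of the two colorings. This is a layout, since a graph of tree-depth $h$ has no path on $2^h$ vertices.

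On an arbitrary input, we fail if the allowed number of edges, steps or colors is exceeded, and otherwise we check the result. For the condition on paths, we check that for every set of at most $D+1$ colors, a depth-first search forest has height less than $2^{D+1}$. This holds for the graphs in the statement. It always implies tree-depth less than $2^{D+1}$, so $\kappa\ge2^{2^{D+1}}$ suffices.
\end{proof}

A \emph{rooted graph} is a triple $(G,v,y)$ where $G$ is $\{K_4$, twin wheel, $K_{3,3}\}$-free, $v$ is a vertex with $N(v)$ stable, and $y\in N(v)$. The vertices of $T=N(v)\sm\{y\}$ are the \emph{terminals}, and those outside $N[v]$ are \emph{inner}. The rooted graph is \emph{narrow} if $|T|\le 2$ or $N(y)\sm\{v\}$ is a clique.

Let $K$ be an ISK4 in which $v$ is a corner with neighbors $y,x,z$. We say that $y$ is \emph{replaceable} in $K$ if $G$ has an ISK4 $K'$ in which $v$ is a corner with neighbors $t,x,z$, where $t$ is a terminal of degree two in $K'$, and $x,z$ have the same neighbors in $K'$ as in $K$. The core of the paper is the next algorithm.

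\begin{noname}\label{rooted}
The following problem has a deterministic algorithm.
\begin{itemize}[nosep]
\item \emph{\bf Input}: A narrow rooted graph $(G,v,y)$ with a layout.
\item \emph{\bf Output}: An ISK4 of $G$, or the answer that $y$ is replaceable in every ISK4 that contains $y$ and has $v$ as a corner.
\item \emph{\bf Running time}: $O(n\log^2 n)$, plus $O(n^2)$ if an ISK4 is returned.
\end{itemize}
\end{noname}

We derive \ref{main} from it in two steps.

\begin{noname}\label{sparse}
Given a $K_{3,3}$-free graph $G$ with a layout, one can find an ISK4 or decide that there is none in time $O(n^2\log^3 n)$.
\end{noname}

\begin{proof}[Proof of \ref{sparse} by \ref{rooted}]
For each edge $bc$, test whether two common neighbors of $b$ and $c$ are adjacent, or have neighbors in the same component of $G\sm N[\{b,c\}]$. In total time $O(n^2)$ this finds a $K_4$ or a twin wheel if there is one. Assume that there is none.

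Order the vertices so that each has at most $2D$ later neighbors, and compute the family of \ref{K:cover}. For every set $S$ of the family, every vertex $v$ and every $y\in N(v)\cap S$, let $T_y$ be the set of vertices of $N(v)\cap S$ that come after $y$. We run \ref{rooted}, with roots $v,y$, on the following narrow rooted graphs, and stop as soon as an ISK4 is returned.
\begin{itemize}
\item If $y$ comes before $v$: for each clique $W\subseteq N(y)\sm N[v]$ of size one or two, the graph obtained by deleting $N(v)\sm(T_y\cup\{y\})$ and $N(y)\sm(W\cup\{v\})$.
\item If $y$ comes after $v$: for each pair $x,z\in T_y$, the graph obtained by deleting $N(v)\sm\{x,y,z\}$.
\end{itemize}
Fix $S$. There are $O(1)$ calls of the second kind for each $v$. There are $O(n)$ choices of $(y,W)$, since each is an edge or a triangle with a distinguished vertex, and each gives at most $2D$ calls of the first kind. So there are $O(n\log n)$ calls in all, which gives the running time.

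Suppose that $G$ has an ISK4 but none is returned. Call an ISK4 $K$ \emph{good} for $(v,S)$ if $v$ is a corner of $K$, $N_K(v)\subseteq S$, and $N_K(w)\sm\{v\}$ is a clique for every $w\in N_K(v)$ that comes before $v$. Every ISK4 $K$ is good for some pair. If $K$ has no triangle, let $v$ be its first corner; the neighbors of $v$ in $K$ that come before $v$ then have degree two. If $K$ has a triangle, let $v$ be the corner outside it; then $v$ is adjacent to at most one corner, because $K$ is neither $K_4$ nor a twin wheel. In both cases $N_K(v)$ is stable, so it is included in some $S$.

Fix such a pair $(v,S)$, and choose a good $K$ for which the first vertex $y$ of $N_K(v)$ is as late as possible. Then $K$ lies in one of the graphs above with roots $v,y$, so $y$ is replaceable in $K$. The resulting $K'$ is good and $N_{K'}(v)\subseteq T_y$, contrary to the choice of $K$.
\end{proof}

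\begin{proof}[Proof of \ref{main} by \ref{sparse}]
We maintain a list of induced subgraphs, called \emph{blocks}, such that $G$ has an ISK4 if and only if some block has one. Initially $G$ is the only block. Blocks with at most three vertices are discarded. We number the vertices, and keep an adjacency matrix of $G$, sorted adjacency lists for each block, and the connectivity structure \ref{K:HDT} for the disjoint union of the blocks.

Let $B$ be a block that has not been treated, and let $B_j$ be induced by its first $j$ vertices. If \ref{layout} succeeds on $B$, put $B'=B$. Otherwise, a binary search finds in time $O(n\log n)$ an index $j$ such that it succeeds on $B_j$ and fails on $B_{j+1}$. Then $B'=B_j$ contains an ISK4 or a $K_{3,3}$. In both cases $B'$ has a layout.

We look for a $K_{3,3}$ in $B'$ in time $O(n\log n)$, using a degeneracy order. One side of a $K_{3,3}$ consists of later neighbors of its first vertex, so there are $O(n)$ stable triples to try. A common neighbor of a triple either has the triple among its later neighbors, or is a later neighbor of one of its members. So by sorting we can list, for each triple, six common neighbors, or all of them if there are fewer. Any six include a stable triple or a triangle, and a triangle gives a $K_4$, which we return. If $B'$ is $K_{3,3}$-free, we apply \ref{sparse} to it. This either returns an ISK4, or shows that $B'=B$ is ISK4-free, and then $B$ is treated.

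Now suppose that a $K_{3,3}$ is found. Extend it greedily to a maximal complete multipartite induced subgraph $M$ of $B$, in time $O(n|M|)$. If $M$ has four parts, return a $K_4$. Otherwise $M$ is ISK4-free, because every ISK4 other than $K_4$ contains an edge and a vertex that do not touch. Compute the components $C$ of $B\sm M$ and their neighborhoods $N_B(C)\subseteq M$.

If all these neighborhoods are cliques, we \emph{split} $B$, replacing it by the blocks $C\cup N_B(C)$. This is correct, since an ISK4 has no clique cutset. The whole step needs $O(n|M|)$ operations on the lists and on the connectivity structure.

Otherwise there is an induced path $P$ between two non-adjacent vertices of $M$, with interior in some $C$. Let $B''$ be induced by $P$ and the $K_{3,3}$. If $P$ has only one interior vertex $p$, add to $B''$ two vertices of $M$ that induce with $p$ a graph with exactly one edge; they exist by the maximality of $M$. Then $B''$ is not complete multipartite. It has no clique cutset: after a clique is deleted, the rest of $B''\cap M$ is connected, and each remaining vertex of $P$ is connected to an end of $P$. By \ref{K:LMT}, $B''$ contains an ISK4. As $B''$ is a path plus at most ten vertices, it has bounded treewidth, and Courcelle's theorem \cite{C90} tests each of its induced subgraphs for an ISK4 in linear time. Deleting vertices one at a time while an ISK4 remains, we find one in time $O(n^2)$.

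Each split decreases the sum of $|B|-3$ over all blocks by at least $|M|-3\ge|M|/2$. So the sets $M$ used in splits have total size at most $2n$, and the splits cost $O(n^2\log^2n)$ in all. The blocks that lead to a call of \ref{sparse} have total size at most $4n$, so these calls cost $O(n^2\log^3n)$.
\end{proof}

It remains to prove \ref{rooted}. Section \ref{S:3} identifies the vertices that can be deleted, Section \ref{S:4} shows how to find them quickly, and Section \ref{S:5} puts the two together.

\section{Links and guards}\label{S:3}

Let $(G,v,y)$ be a rooted graph. A \emph{link} is an induced path between two distinct vertices of $N(v)$ whose interior vertices are inner. If $L$ is a link, then $L\cup\{v\}$ is a hole. A vertex $c\ne v$ \emph{cuts} $L$ if $c\in L$ or $c$ has at least four neighbors in $L\cup\{v\}$. We often use the following observation: if $S$ is a connected set not containing $v$, and $S\cap N(v)$ is divided into two nonempty parts, then $S$ includes a link between the two parts, namely a shortest path of $G[S]$ between them.

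The rooted graph is \emph{clean} if every terminal is joined to $y$ by a link. To \emph{clean} it is to delete the other terminals. In a clean rooted graph with $T\neq\emptyset$, a vertex $c\ne v$ is a \emph{guard} if:
\begin{itemize}[nosep]
\item $c$ cuts every link from $y$ to a terminal; and
\item either $c\in T$, or $T$ has a partition into nonempty sets $X,Z$ such that $c$ cuts every link from $X$ to $Z$.
\end{itemize}

\begin{noname}\label{irrelevant}
Let $c$ be a guard of a clean narrow rooted graph. If $c=y$, then $|T|=2$. If $K$ is an ISK4 that contains $y$ and $c$ and has $v$ as a corner, then $y$ is replaceable in $K$.
\end{noname}

\begin{proof}
Suppose that $c=y$ and $|T|>2$, so that $N(y)\sm\{v\}$ is a clique, of size at most two. Take a link from $y$ to $X$ and one from $y$ to $Z$. Their union minus $y$ is connected, so it includes a link from $X$ to $Z$. This link is not cut by $y$, which has degree at most three, a contradiction.

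Let $N_K(v)=\{y,x,z\}$. Since $c$ has at most three neighbors in $K$, it cuts a link included in $K$ only by lying on it. If $c\in\{y,x,z\}$, then $K\sm\{v,c\}$ is connected and includes a link between the other two of these vertices. By the definition of a guard (and since $T=\{x,z\}$ if $c=y$), $c$ should cut this link, a contradiction. So $c$ is inner, and it separates $y$ from $\{x,z\}$ in $K\sm v$. Hence $c$ lies on the subdivided edge of $K$ that starts with $vy$, possibly as its other end.

Let $K^+$ be the component of $K\sm\{v,c\}$ that contains $x$ and $z$. It includes a link from $x$ to $z$, so we may assume that $x,z\in X$. Choose $t\in Z$ and a link from $t$ to $y$. As $c$ cuts this link, the first neighbor of $c$ on it, starting from $t$, exists and is not $y$. Let $R$ be the subpath from $t$ to this neighbor. The set $R\cup K^+$ has at most three neighbors of $c$, so it includes no link from $Z$ to $X$. Thus $R$ does not touch $K^+$, and $K'=K^+\cup R\cup\{c,v\}$ is the required ISK4.
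\end{proof}

We next show that if there is no guard, then there is an ISK4. The case of two terminals is a variant of the analysis of antennas and cables in \cite[Section 3]{Le19}. In the next two proofs, whenever an ISK4 appears we return it and stop.

\begin{noname}\label{three}
Given a clean rooted graph with $N(v)=\{x,y,z\}$, one can find in linear time an ISK4 or a vertex that cuts every link.
\end{noname}

\begin{proof}
The roles of $x,y,z$ are symmetric here. Choose $c$ minimizing $\sigma(c)=d(c,x)+d(c,y)+d(c,z)$, where distances are taken in $G\sm v$. For $t\in\{x,y,z\}$, take a shortest path from $c$ to $t$ in $G\sm v$. Removing $c$ from it leaves a path $P_t$, called a \emph{leg}. If $P_t$ is nonempty, let $t'$ be its end adjacent to $c$.

The legs are disjoint, since a common vertex of two of them would have smaller $\sigma$. If $w$ lies in one leg and is adjacent to a vertex of another at distance $j$ from $c$, then $\sigma(w)\le\sigma(c)+1-j$. So every edge between legs has both ends in $\{x',y',z'\}$. If there were two such edges, their common end would have smaller $\sigma$. If there is one, then $\Theta=\{v,c\}\cup P_x\cup P_y\cup P_z$ is an ISK4. So we may assume that no two legs touch.

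A shortest path computation, with cost $1$ on the neighbors of $c$ and $0$ elsewhere, either shows that $c$ cuts every link, or gives a link $Q$ that is not cut. We assume the latter and find an ISK4. If $c$ has three neighbors in $Q\cup\{v\}$ we are done, so it has at most two.

\medskip\noindent\emph{Case 1: $c$ is inner.} Write $C_{xy}$ for the hole $\{v,c\}\cup P_x\cup P_y$, and similarly for the other pairs. We first obtain an ISK4 unless the following holds.
\begin{quote}
(1) Each vertex $w\notin\Theta$ has at most two neighbors in $\Theta$, and they all lie in $P_t\cup\{c\}$ for a single $t$.
\end{quote}
Suppose that $w$ has neighbors in all three legs. By the minimality of $\sigma(c)$, these are exactly $x',y',z'$. If $w$ is adjacent to $c$, it completes $C_{xy}$. If not, then since $G$ is $K_{3,3}$-free we may assume that $z'\ne z$, and the path $wz'$ completes $C_{xy}$.

So suppose that $w$ has no neighbor in $P_z$. It has at most three neighbors in the shortest path $P_x\cup\{c\}$, and with three it would complete $C_{xz}$. So it has at most two there, and likewise in $P_y\cup\{c\}$. Assume that $w$ has neighbors in both $P_x$ and $P_y$. If it has two neighbors in $C_{xy}$, then $\Theta\cup\{w\}$ is an ISK4. If it has three, it completes $C_{xy}$. Otherwise it has two in each of $P_x,P_y$ and is not adjacent to $c$. Let $s$ be its neighbor in $P_y$ nearest to $c$. Then $w$ followed by $sP_yy'$ completes $C_{xz}$. So we may assume (1).

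Say that $Q$ joins $x$ and $y$. If $c$ has two neighbors in $Q$ and $Q$ does not touch $P_z$, then $P_z\cup\{c\}$ completes $Q\cup\{v\}$. Otherwise some subpath of $Q$ touches two legs and has at most one neighbor of $c$: take $Q$ itself, or one of the two subpaths into which a vertex of $N[P_z]$ divides it. Let $R$ be a minimal such subpath. By (1), no vertex of $Q$ touches two legs. So $R$ is disjoint from $\Theta$ and, after renaming, it has distinct ends $r,r'$ such that $r$ has $i\in\{1,2\}$ neighbors in $P_x$, $r'$ has $j\in\{1,2\}$ neighbors in $P_y$, and there is no other edge between $R$ and the legs. Let $e\in\{0,1\}$ be the number of neighbors of $c$ in $R$. By symmetry assume $i\ge j$.
\begin{itemize}[nosep]
\item If $i+j+e=2$, then $\Theta\cup R$ is an ISK4.
\item If $i+j+e=3$, then $R$ completes $C_{xy}$.
\item If $i=2$ and $e=1$, the subpath of $R$ from $r$ to the neighbor of $c$ completes $C_{xz}$.
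\item If $i=j=2$ and $e=0$, let $s$ be the neighbor of $r'$ in $P_y$ nearest to $c$. Then $R\cup sP_yy'$ completes $C_{xz}$.
\end{itemize}

\medskip\noindent\emph{Case 2: $c\in N(v)$, say $c=y$.} Then $Q$ joins $x$ and $z$ and has at most one neighbor of $y$. The legs $P_x,P_z$ have at least two vertices each. Let $C_x=\{v,y\}\cup P_x$ and $C_z=\{v,y\}\cup P_z$. Since the paths are shortest and there is no twin wheel, each vertex outside $\Theta$ has at most two neighbors in each of these holes.

Let $R$ be the subpath of $Q$ from $z$ to the first vertex $r$ that has a neighbor in $P_x$. Then $r\notin\Theta$, and $R$ is disjoint from $C_x$. The edges between $R$ and $C_x$ are $zv$, $i\in\{1,2\}$ edges from $r$ to $P_x$, and $e\in\{0,1\}$ edges to $y$. If $i+e=2$, then $R$ completes $C_x$. If $i+e=3$, the subpath of $R$ from the neighbor of $y$ to $r$ completes $C_x$.

So $e=0$, and $r$ has a single neighbor $s$ in $P_x$. Let $r'$ be the last vertex of $R$ with a neighbor in $P_z$. The path $R'=r'Rr$ is disjoint from $\Theta$. If $r'$ has one neighbor in $P_z$, then $\Theta\cup R'$ is an ISK4. If it has two, then $C_z$ is completed by $R'\cup\{x'\}$ when $s=x'$, and by $R'\cup sP_xx$ when $s\ne x'$.
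\end{proof}

\begin{noname}\label{many}
Given a clean rooted graph with $T\ne\emptyset$, one can find an ISK4 or a guard in time $O(|T|(n+m))$.
\end{noname}

\begin{proof}
Run a breadth-first search from $y$ in $G\sm v$ that does not continue from terminals. For $x\in T$, the tree path $P_x$ is a shortest link from $y$ to $x$. An inner vertex outside $P_x$ has at most two neighbors in $P_x$, because $P_x$ is shortest and there is no twin wheel. A terminal other than $x$ that cuts $P_x$ has at least three neighbors in $P_x\sm x$.

For distinct terminals $x,z$, we can apply \ref{three} to $G\sm(T\sm\{x,z\})$. If it returns a vertex, we call this vertex $g(x,z)$. It cuts all the links with both ends in $\{y,x,z\}$.
\begin{quote}
(1) If $g(x,z)\notin\{x,z\}$, then $g(x,z)$ is the last common vertex of $P_x$ and $P_z$.
\end{quote}
Indeed, it cuts both paths, so it lies on both. If the next vertex were also common, the parts of the two paths after $g(x,z)$ would include a link from $x$ to $z$ with at most one neighbor of $g(x,z)$.

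Let $t$ be a terminal with $P_t$ shortest. If $T=\{t\}$, then $t$ is a guard. Otherwise compute $g(t,z)$ for every terminal $z\ne t$. We have $g(t,z)\ne z$, since three neighbors in $P_t\sm t$ would make $z$ nearer to $y$ than $t$. So $g(t,z)\in P_t$. Let $c$ be the vertex $g(t,z)$ nearest to $y$ along $P_t$. If $c=t$, then $t$ is a guard. Otherwise let $Z=\{z: g(t,z)=c\}$ and $X=T\sm Z$, so that $t\in X$.
\begin{quote}
(2) For $x\in X$ and $z\in Z$, if $g(x,z)$ is defined, then it equals $c$.
\end{quote}
We may assume $x\neq t$. Then $a=g(t,x)$ comes after $c$ on $P_t$. We claim that $c\in P_x$. This follows from (1) if $a\ne t$. If $a=t$, then $t$ has three neighbors in $P_x\sm x$. Follow $P_x$ to the first of them and then go to $t$. This is a link, so $c$ cuts it. If $c\notin P_x$, then $c$ is inner and has at most $2+1$ neighbors on this link, a contradiction.

Let $P_x^+$ and $P_z^+$ be the parts of $P_x$ and $P_z$ after $c$, and put $Y=(P_x^+\sm x)\cup aP_tt$. The set $Y$ is connected. Indeed, if $a\ne t$ then $a\in P_x^+\sm x$; and if $a=t$, then $t$ has a neighbor in $P_x^+\sm x$, since it has none before $c$. The neighbors of $c$ in $Y\cup\{v\}$ are the first vertex of $P_x^+$ and at most one of $t,v$. Also $c$ has just one neighbor in $P_z^+$. Since $c$ cuts every link from $t$ to $z$, it follows that $Y$ does not touch $P_z^+$.

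In particular, $c$ is the last common vertex of $P_x$ and $P_z$. Moreover $z$ has no neighbor in $P_x$ except possibly $c$, so $g(x,z)\ne z$. Suppose that $g(x,z)=x$. Follow $P_z$ to the first neighbor of $x$ and then go to $x$. This link $L$ must be cut by $a$. But $a\in Y$, so $a\notin L$, and the neighbors of $a$ in $L\cup\{v\}$ are among $c,x,v$, a contradiction. Now (2) follows from (1).

Finally, test in linear time whether $c$ cuts every link between two of the sets $\{y\},X,Z$. If so, $c$ is a guard. If not, the ends of a link that is not cut lie in $\{y,x,z\}$ for some $x\in X$ and $z\in Z$. By (2), the call of \ref{three} for this pair returns an ISK4.
\end{proof}

\section{Predicting and checking guards}\label{S:4}

Let $(G,v,y)$ be a rooted graph with a layout. A \emph{deletion sequence} is a sequence $c_1,\dots,c_k$ with graphs $G_1,\dots,G_{k+1}$, where $G_1$ is obtained by cleaning $G$, $c_i$ is a vertex of $G_i\sm\{v,y\}$, and $G_{i+1}$ is obtained by cleaning $G_i\sm c_i$. We require $G_1,\dots,G_k$ to have terminals.

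\begin{noname}\label{predict}
In time $O(n\log^2n)$ one can compute a deletion sequence $c_1,\dots,c_k$ such that, for every $i\le k+1$, if $G_i$ has a guard $c\ne y$, then $i\le k$ and $c_i=c$.
\end{noname}

\begin{proof}
We choose one vertex in each round. A round produces $O(1)$ candidates and tests them. We show that a guard other than $y$ is always a candidate, and is the only candidate to pass its test. Neighborhoods refer to the current graph.

\medskip\noindent\emph{The forests.} Let $G^*$ be obtained from the current graph by deleting $v$ and replacing each terminal $t$ by pendant \emph{copies} of $t$, one attached to each of its neighbors. A vertex is \emph{marked} if a copy is attached to it. The terminals that have a copy in the component of $y$ are exactly those that survive cleaning, so we need not clean explicitly.

For each color $\alpha$ and each set $J\ni\alpha$ of at most $D+1$ colors, give weights to the edges of $G^*$ as follows. Edges incident with copies have weight $2$. Any other edge has weight $0$ if its head has color $\alpha$, otherwise weight $1$ if both ends have colors in $J$, and otherwise weight $2$. We maintain a minimum spanning forest $\TT_{\alpha,J}$ for these weights.

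In any spanning forest of $G^*$, we root the tree containing $y$ at $y$. A \emph{ray} is a path of this tree from $y$ to a copy, and the \emph{fork} is the last vertex common to all rays. If there is no ray, there is no terminal left and we stop. Let $c$ be an inner guard, with partition $X,Z$. Then every spanning forest has the following properties.
\begin{enumerate}[(a),nosep]
\item Every ray contains $c$ or at least three vertices of $N_{G^*}(c)$.
\item The tree path between a copy of a terminal in $X$ and a copy of a terminal in $Z$ contains $c$ or two vertices of $N_{G^*}(c)$ that are not copies. In either case it contains two vertices of $N_{G^*}(c)$.
\end{enumerate}
Indeed, once copies are replaced by their terminals, each of these paths includes a link from $y$ to $T$ or from $X$ to $Z$, and $c$ cuts that link.

\medskip\noindent\emph{The candidates.} In each forest $\TT_{\alpha,J}$, choose one ray, and let $t$ be its terminal. The \emph{window} consists of $t$ and the vertices of this ray, other than the copy, at tree distance at most $\kappa+1$ from the fork. The \emph{inner candidates} are the inner vertices of the windows and, for each two vertices of a window, one inner common neighbor if there is any. There is also one \emph{terminal candidate}: any terminal adjacent to the first marked vertex of some ray.

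If a terminal $t$ is a guard, it is the terminal candidate, since that candidate is joined to $y$ by a link with at most one neighbor of $t$.

Let $c$ be an inner guard. Put $\alpha=\varphi(c)$, and let $J$ be the set of colors of $c$ and its out-neighbors. Let $S$ be the component containing $c$ of the subgraph formed by the edges of weight at most $1$. It contains every neighbor of $c$ in $G^*$ that is not a copy. A vertex whose color is not in $J$ is incident with at most one edge of weight at most $1$, so every path formed by such edges has at most $\kappa+2$ vertices. Therefore $S$ spans a subtree of $\TT_{\alpha,J}$ of diameter at most $\kappa+1$. By (a), every ray meets $S$, so the fork is a descendant of the top vertex of $S$. By (b), some descendant of the fork is in $S$. (Each vertex counts as its own descendant.) Hence the fork is in $S$.

Let $P$ be the chosen ray, with its terminal $t$ in place of the copy. All vertices of $P\cap N[c]$ are in the window. So if $c\in P$, then $c$ is a candidate. Otherwise let $p$ and $q$ be the first and last neighbors of $c$ on $P$. If $c'\ne c$ were an inner common neighbor of $p$ and $q$, then $yPp\cup\{c'\}\cup qPt$ would include a link from $y$ to $t$ with at most three neighbors of $c$. So $c$ is the only inner common neighbor of $p$ and $q$, and again it is a candidate.

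\medskip\noindent\emph{The tests.} For an inner candidate $b$, we build a spanning forest $\TT_b$ of $G^*$ that contains every edge incident with $b$. Start with $\TT_{\alpha,\{\alpha\}}$, where $\alpha=\varphi(b)$. It contains all edges incident with copies. It also contains all edges of weight $0$, since these form a forest of stars. So only the at most $D$ edges leaving $b$ can be missing. Insert each missing edge, and remove from the resulting cycle an edge not incident with $b$. These changes are undone after use.

An inner candidate $a$ passes its test if both of the following hold.
\begin{enumerate}[(T1)]
\item For every inner candidate $b$, in $\TT_b$, every ray contains $a$ or at least three vertices of $N_{G^*}(a)$, and some vertex of $N_{G^*}(a)$ lies on some but not all rays.
\item For each child $q$ of $a$ in $\TT_a$ that lies on a ray, choose such a ray. Let $t_q$ be the terminal of $q$ if $q$ is a copy, and otherwise a terminal adjacent to the first marked vertex after $a$ on this ray. Then the terminals $t_q$ are not all equal.
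\end{enumerate}
The terminal candidate $t$ passes its test if the following holds.
\begin{enumerate}[(T3)]
\item For every inner candidate $b$, in $\TT_b$, every ray that ends at a copy of a terminal other than $t$ contains at least three neighbors of $t$.
\end{enumerate}

Suppose that a terminal $t$ is a guard. Then (T3) holds by the definition of a guard. Let $a$ be an inner candidate that satisfies (T1). In $\TT_a$, a path with two neighbors of $a$ contains $a$, so all rays contain $a$. Hence no vertex before $a$ on a ray is marked. Each $t_q$ is therefore joined to $y$ by a link with at most two marked vertices, and so $t_q=t$. Thus $a$ fails (T2).

Now suppose that $c$ is an inner guard. It satisfies (T1) by (a) and (b): each vertex of the path in (b) lies on one of the two corresponding rays, and only one vertex lies on both. In $\TT_c$ all rays contain $c$, and by (b) no child of $c$ has copies from both $X$ and $Z$ among its descendants. So $c$ satisfies (T2).

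We show that the other candidates fail for $b=c$. In $\TT_c$, let $L$ be the path from $y$ to the parent of $c$. For a ray $\rho$, let $L_\rho$ be its part after $c$, with the terminal in place of the copy. The only neighbor of $c$ in $L$ is its last vertex, and only the ends of $L_\rho$ can be neighbors of $c$. Choose rays $\rho$ and $\sigma$ to copies of a terminal in $X$ and a terminal in $Z$, using the copy attached to $c$ when there is one. Then each of $L,L_\rho,L_\sigma$ has exactly one neighbor of $c$.

The terminal candidate $t$ lies in $X$, say. If it had a neighbor in $L$ or $L_\sigma$, there would be a link from $t$ to $y$ or to $Z$ with at most two neighbors of $c$. So $\sigma$ has at most one neighbor of $t$, and (T3) fails.

Let $a\ne c$ be an inner candidate that satisfies (T1). It does not touch both $L_\rho$ and $L_\sigma$, for otherwise there is a link from $X$ to $Z$ with at most three neighbors of $c$. So by the first part of (T1), $a$ lies in $L$ or has two neighbors in $L$. In either case $L\cup\{a\}$ includes a path from $y$ to $a$ on which only $a$ can be a neighbor of $c$. By the second part of (T1), $a$ has a neighbor in $L_\tau$ for some ray $\tau$. Together these paths include a link from $y$ to a terminal that avoids $c$ and has at most three neighbors of $c$, a contradiction.

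\medskip\noindent\emph{Running time.} In each round we test the candidates in nondecreasing order of their degree in $G$. The first that passes is the next $c_i$, and is deleted. If none passes, we stop.

There are $O(1)$ forests $\TT_{\alpha,J}$, and $G^*$ only loses edges, so maintaining them costs $O(n\log^2n)$ by \ref{K:HDT}. Each edge deletion changes each forest by at most one cut and one link. We also store each forest in dynamic trees \cite{ST83} and Euler tour trees \cite{HK99}. In time $O(\log n)$, these allow us to link, cut, mark and unmark; to step along a path or find its first marked vertex; to find lowest common ancestors and positions in the Euler tour; and to count the copies below a vertex or find the first and last of them. The fork is the lowest common ancestor of the first and last copies.

An inner common neighbor of $p$ and $q$ is either an out-neighbor of one of them, or has both as out-neighbors. We keep a search tree that lists, for each pair, the remaining inner vertices of the second type; each vertex has $O(1)$ entries. So the candidates are found in time $O(\log n)$.

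To test a candidate $a$ in one forest, sort its neighbors by their positions in the Euler tour, and compute for each how many of its ancestors are neighbors of $a$. The rays that contain $a$, or three neighbors of $a$, end in a union of $O(\deg a)$ subtrees, so we can count them. For (T3), the copies of $t$ are examined separately. A vertex lies on some but not all rays exactly when the number of copies below it is neither zero nor the total. So each test takes time $O(\deg(a)\log n)$. Round $i\le k$ therefore spends $O(\deg(c_i)\log n)$ on its tests, and the last round spends $O(n\log n)$. The sum is $O(n\log n)$.
\end{proof}

When there is no guard, \ref{predict} may delete an arbitrary vertex, so its output has to be checked. We use divide and conquer over time, as in the offline dynamic algorithms of \cite{E94,PSS19}. The orientation lets us deal with neighbors of high degree.

\begin{noname}\label{check}
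Given a deletion sequence $c_1,\dots,c_k$, one can decide for all $i\le k$ whether $c_i$ is a guard of $G_i$, in total time $O(n\log n)$.
\end{noname}

\begin{proof}
We first find the step at which each terminal disappears. This takes linear time: put back $c_k,\dots,c_1$ in this order, while extending a search from $y$ through inner vertices. Let $H_i$ be $G_i$ without the edge $vy$.

\medskip\noindent\emph{A connectivity criterion.} Fix $i$, and put $c=c_i$, $N=N_{G_i}(c)$ and $W=N\cup\{c,v,y\}$. The \emph{cost} of a path is the number of its vertices in $N$. The vertex $c$ cuts all links from $y$ if and only if:
\begin{quote}
(1) Every path from $y$ to $v$ in $H_i\sm c$ has cost at least four.
\end{quote}
Suppose that (1) holds and $c$ is inner. Call two vertices \emph{close} if they are joined by a path of cost at most three in $H_i\sm\{c,v,y\}$. The partition $X,Z$ exists exactly when the graph of closeness on the terminals is disconnected.

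Say that a terminal $t$ \emph{sees} $q\in N$ if they are joined by a path of cost one in $H_i\sm\{c,v,y\}$. By (1), every terminal sees some vertex. The set $N_0$ of vertices that are seen consists of the vertices of $N$ joined to $v$ by a path of cost one in $H_i\sm\{c,y\}$. Two vertices seen by the same terminal are close. Two terminals are close if and only if they see equal or close vertices. Hence the partition exists if and only if:
\begin{quote}
(2) The graph of closeness on $N_0$ is disconnected.
\end{quote}

Both (1) and (2) depend only on which pairs of vertices of $W\sm F$ are connected in $H_i\sm F$, for the subsets $F\subseteq W$. So they can be evaluated in any graph $H$ that agrees with $H_i$ in this respect, with costs still defined by $N$.

This takes time linear in the size of $H$. That is clear for (1) and for $N_0$. For (2), let $B$ be the union of $N_0$ and the components of $H\sm W$ that have a neighbor in $N_0$. We claim that two vertices of $N_0$ are in the same component of the closeness graph exactly when they are connected by edges of $H\sm\{c,v,y\}$ that have an end in $B$. A path of cost at most three between vertices of $N_0$ uses only such edges. Conversely, say that $q\in N_0$ is \emph{next to} $r\in N$ if $q=r$ or they are joined by a path with no interior vertex in $W$. Along a path made of such edges, some vertex of $N_0$ is next to both of any two successive vertices of $N$. Vertices of $N_0$ that are next to the same $r\ne y$ are close, and the claim follows.

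\medskip\noindent\emph{Small graphs.} Put $f=D+2$. Call graphs $A,A'$ \emph{equivalent on} $U$ if, for every $F\subseteq U$ with $|F|\le f$, the same pairs of vertices of $U\sm F$ are connected in $A\sm F$ and in $A'\sm F$. Absent vertices count as isolated. Equivalence is preserved if we shrink $U$, or add to both graphs the same edges with ends in $U$.

Any graph $A$ can be \emph{reduced}, in linear time, to an equivalent graph with vertex set $U$ and $O(|U|)$ edges. Delete each component of $A\sm U$, choose $f+1$ of its neighbors (all of them if there are fewer), and join these to all its other neighbors and to each other. Then apply \ref{K:NI}.

Let $E_i$ be the set of edges of $H_1$ incident with $c_i$, with an in-neighbor of $c_i$, or with a vertex of $G_i\sm G_{i+1}$. Let $U_i$ consist of the ends of these edges and $c_i,v,y$. Each vertex is an in-neighbor of at most $D$ vertices, so $\sum_i(|E_i|+|U_i|)=O(n)$. For an interval $I\subseteq\{1,\dots,k\}$, put $E_I=\bigcup_{i\in I}E_i$ and $U_I=\bigcup_{i\in I}U_i$, and let $A_I$ be $H_{\min I}$ without the edges of $E_I$.

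We compute a reduction $R_I$ of $A_I$ on $U_I$ for every interval $I$ obtained from $\{1,\dots,k\}$ by repeated halving. The whole interval is handled directly. Let $I'$ be a half of $I$. No edge of $A_I$ disappears during $I$, so $A_{I'}$ is $A_I$ together with those edges of $E_I\sm E_{I'}$ that are present in $H_{\min I'}$. We add these edges to $R_I$ and reduce on $U_{I'}$. This takes time $O(|E_I|+|U_I|)$. Each level of the recursion thus costs $O(n)$, for a total of $O(n\log n)$.

Finally let $I=\{i\}$. The vertex $c_i$ and its in-neighbors are isolated in $A_I$, and hence in $R_I$. At most $f$ other vertices belong to $W$. So $A_I$ and $R_I$ have the same connectivity on $U_i$ after the deletion of \emph{any} subset of $W$. Adding to $R_I$ the edges of $E_i$ that are present in $H_i$, we obtain a graph of size $O(|E_i|+|U_i|)$ in which we can evaluate (1) and (2).
\end{proof}

\section{Proof of \ref{rooted}}\label{S:5}

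The algorithm is as follows.
\begin{enumerate}
\item Compute a deletion sequence $c_1,\dots,c_k$ by \ref{predict}.
\item By \ref{check}, find the first $i$ such that $c_i$ is not a guard of $G_i$. If there is none, put $i=k+1$.
\item If $G_i$ has a terminal, apply \ref{many} to $G_i$. If this gives an ISK4, return it.
\item Otherwise, answer that $y$ is replaceable in every ISK4 that contains $y$ and has $v$ as a corner.
\end{enumerate}

All the graphs $G_j$ are narrow. By \ref{predict} and the choice of $i$, the graph $G_i$ has no guard other than $y$. So \ref{many} returns an ISK4 or the guard $y$. In the first case Step 3 takes time $O(n^2)$. In the second, $G_i$ has exactly two terminals by \ref{irrelevant}, and Step 3 takes time $O(n)$. Steps 1 and 2 take time $O(n\log^2n)$.

Suppose that Step 4 is reached, and let $K$ be an ISK4 that contains $y$ and has $v$ as a corner. The two terminals in $K$ are joined to $y$ by links included in $K$, so cleaning a graph that includes $K$ deletes no vertex of $K$. If $K$ is not included in $G_i$, there is therefore some $j<i$ such that $K\subseteq G_j$ and the guard $c_j$ lies in $K$. If $K$ is included in $G_i$, then $G_i$ has a terminal, and $y\in K$ is a guard of $G_i$. In both cases $y$ is replaceable in $K$ by \ref{irrelevant}. This proves \ref{rooted}, and with it \ref{main}. \qed

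\section{Conclusion}

We have determined the complexity of detecting an ISK4, as a function of the number of vertices, up to a factor $O(\log^3n)$. One logarithm comes from the family of stable sets \ref{K:cover}, and two come from dynamic connectivity. We have not been able to remove them. The hidden constant is very large, because of \ref{K:D} and \ref{K:NO}.

The lower bound uses dense graphs, and for sparse graphs a gap remains. There our algorithm makes $O(n\log n)$ independent calls of \ref{rooted}, and we do not know how to share the work between them.

\medskip
\noindent\textbf{Open question.} Can an ISK4 be detected in time $O(n+m)$, or at least in time $O(n^{2-\varepsilon}+m)$ for some $\varepsilon>0$?

\begin{thebibliography}{99}
\small

\bibitem{ABPT25} P.~Aboulker, \'E.~Bonnet, T.~Picavet and N.~Trotignon. Induced disjoint paths without an induced minor. In \emph{ICALP 2025}. arXiv:2502.05289.

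\bibitem{CS10} M.~Chudnovsky and P.~Seymour. The three-in-a-tree problem. \emph{Combinatorica} 30, 2010.

\bibitem{CST13} M.~Chudnovsky, P.~Seymour and N.~Trotignon. Detecting an induced net subdivision. \emph{J. Combin. Theory Ser. B} 103, 2013.

\bibitem{C90} B.~Courcelle. The monadic second-order logic of graphs I. Recognizable sets of finite graphs. \emph{Inform. and Comput.} 85, 1990.

\bibitem{CL26} Q.~Cui and K.~Lan. The chromatic number of $\{\mathrm{ISK}_4$, diamond$\}$-free graphs. arXiv:2610.32404, 2026.

\bibitem{D18} Z.~Dvo\v{r}\'ak. Induced subdivisions and bounded expansion. \emph{European J. Combin.} 69, 2018.

\bibitem{E94} D.~Eppstein. Offline algorithms for dynamic minimum spanning tree problems. \emph{J. Algorithms} 17, 1994.

\bibitem{HK99} M.~R. Henzinger and V.~King. Randomized fully dynamic graph algorithms with polylogarithmic time per operation. \emph{J. ACM} 46, 1999.

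\bibitem{HLT01} J.~Holm, K.~de Lichtenberg and M.~Thorup. Poly-logarithmic deterministic fully-dynamic algorithms for connectivity, minimum spanning tree, 2-edge, and biconnectivity. \emph{J. ACM} 48, 2001.

\bibitem{LLT20} K.-Y. Lai, H.-I Lu and M.~Thorup. Three-in-a-tree in near linear time. In \emph{STOC 2020}.

\bibitem{Le19} N.~K. Le. Detecting an induced subdivision of $K_4$. \emph{J. Graph Theory} 90, 2019. arXiv:1703.04637.

\bibitem{LLMT09} B.~L\'ev\^eque, D.~Y. Lin, F.~Maffray and N.~Trotignon. Detecting induced subgraphs. \emph{Discrete Appl. Math.} 157, 2009.

\bibitem{LMT12} B.~L\'ev\^eque, F.~Maffray and N.~Trotignon. On graphs with no induced subdivision of $K_4$. \emph{J. Combin. Theory Ser. B} 102, 2012.

\bibitem{LSW26} F.~Liu, S.~Sun and Y.~Wang. On the structures of $\{$diamond, bowtie$\}$-free graphs that do not contain an induced subdivision of $K_4$. arXiv:2603.17645, 2026.

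\bibitem{LPSSZ20} D.~Lokshtanov, F.~Panolan, S.~Saurabh, R.~Sharma and M.~Zehavi. Covering small independent sets and separators with applications to parameterized algorithms. \emph{ACM Trans. Algorithms} 16, 2020.

\bibitem{NI92} H.~Nagamochi and T.~Ibaraki. A linear-time algorithm for finding a sparse $k$-connected spanning subgraph of a $k$-connected graph. \emph{Algorithmica} 7, 1992.

\bibitem{NO08} J.~Ne\v{s}et\v{r}il and P.~Ossona de Mendez. Grad and classes with bounded expansion I. Decompositions; II. Algorithmic aspects. \emph{European J. Combin.} 29, 2008.

\bibitem{PSS19} R.~Peng, B.~Sandlund and D.~D. Sleator. Optimal offline dynamic 2,3-edge/vertex connectivity. In \emph{WADS 2019}.

\bibitem{ST83} D.~D. Sleator and R.~E. Tarjan. A data structure for dynamic trees. \emph{J. Comput. System Sci.} 26, 1983.

\end{thebibliography}

\end{document}
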